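\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\BasisB}{\mathcal{B}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\parity}[1]{\overline{#1}}

\title[A Short Proof of the Schur--Weyl Equivalence]{A Short Proof of the Schur--Weyl Equivalence for Wreath Product Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

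\begin{abstract}
Grimley and Kujawa proved that, for an associative superalgebra $A$ in characteristic zero and $n \geq d+1$, supermodules for $S_d \wr A$ are equivalent to polynomial supermodules of degree $d$ for $\gl_n(A)$. We give a short proof of their theorem from a presentation of tensor space as a cyclic $\gl_n(A)$-supermodule. The proof does not use classical Schur--Weyl duality. It also identifies the image of the Schur--Weyl functor when $n=d$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
For $n \geq d$, classical Schur--Weyl duality identifies representations of the symmetric group $S_d$ with polynomial representations of $\gl_n(\C)$ of degree $d$. There are analogues for the Lie superalgebra of type Q \cite{Sergeev}, and for loop, current, and toroidal Lie algebras \cite{Flicker,FKM,CGLMUW}. Grimley and Kujawa \cite{GK} established a version in which the matrix entries come from an arbitrary associative superalgebra. In this paper we show that their theorem follows from an elementary description of tensor space by one generator and its relations.

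\subsection{Main Result}
Fix a field $\kk$ of characteristic zero and a unital associative $\kk$-superalgebra $A$, and put $V_n = A^{\oplus n}$. The commuting actions of $\gl_n(A)$ and $S_d \wr A$ on $V_n^{\otimes d}$ give a functor $F^A_{n,d} = V_n^{\otimes d} \otimes_{S_d \wr A} -$. It takes values in the category $\Pol_d(\gl_n(A))$ recalled in Definition~\ref{D:polynomial}. We prove the following result, which is \cite[Theorem 3.6.1]{GK}. There are no finiteness assumptions on $A$ or on the supermodules, and odd morphisms are allowed.

\begin{theorem*}
For $n \geq d+1$, the functor
\[
F^A_{n,d}: S_d \wr A\text{-supermodules} \to \Pol_d(\gl_n(A))
\]
is an equivalence of categories.
\end{theorem*}

The idea is as follows. Let $\bv = v_1 \otimes \dotsb \otimes v_d$, a vector of weight $\omega = (1^d,0^{n-d})$. We show that $\bv$ generates $V_n^{\otimes d}$, and that its defining relations are satisfied by \emph{every} vector $m$ of weight $\omega$ in every object $M$ of $\Pol_d(\gl_n(A))$. Hence $u\bv \otimes m \mapsto um$ is a well-defined map $V_n^{\otimes d} \otimes M_\omega \to M$, where $u \in U(\gl_n(A))$. This one map supplies both the action of $S_d \wr A$ on $M_\omega$ and the isomorphism $F^A_{n,d}(M_\omega) \cong M$.

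The proof in \cite{GK} is the only earlier one we know in this generality. Following the method of Chari--Pressley \cite{CP}, it obtains an $S_d$-module from classical Schur--Weyl duality and defines operators on it. It then shows that these are independent of a choice of indices, checks the relations of the wreath product, and recovers the action of $\gl_n(A)$ by induction on repeated indices. Fullness takes a separate calculation. None of these steps is needed here, and the classical equivalence is a corollary. The only representation-theoretic result we quote is Weyl's theorem on complete reducibility, which serves only to check that the functor takes values in the stated category.

Several of our ingredients are known. The functor $M \mapsto M_\omega$ is the Schur functor \cite[Chapter 6]{Green}. It is used for generalized Schur algebras in \cite[Section 5]{EK}, and recently for $A=\C[x,y]$ by Khoroshkin--Makedonskyi \cite{KM}; see also \cite[Theorem C]{FKM} for an equivalence given by tensor space over $\mathfrak{sl}_n[t]$. Section~\ref{SS:MainTheorem} is the usual argument of Morita theory, in the form familiar from Weyl functors \cite{CFK}. The commutator calculations in Lemma~\ref{L:relations} are close to ones in \cite[Section 3.3]{GK}. Finally, Proposition~\ref{P:presentation} is proved by matching a spanning set of monomials with a basis of tensors, a technique used for symmetric tensors by Feigin--Loktev \cite{FL} and, following Seligman, by Manning--Neher--Salmasian \cite[Section 1]{MNS}. Our contribution is to apply it to the vector $\bv$, and to observe that the resulting presentation gives the whole theorem.

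\subsection{Future Directions}
Grimley and Kujawa ask for versions of their theorem in positive characteristic and for $\gl_{m|n}(A)$. The proof of Proposition~\ref{P:presentation} works over any field and does not depend on the signs that occur, so it may be useful for both questions. We do not pursue them here.

\section{Preliminaries}

\subsection{Notation and Conventions}
We follow the conventions of \cite{GK}. Fix $n \geq 1$ and $d \geq 0$, and write $[1,t] = \{1,\dotsc,t\}$. Choose a homogeneous basis $\BasisB$ of $A$ containing $1$. Unadorned tensor products are over $\kk$, and $\parity{x}$ is the parity of a homogeneous element $x$. Formulas are stated for homogeneous elements and extended linearly. A homogeneous homomorphism of supermodules satisfies $f(xm) = (-1)^{\parity{f}\cdot\parity{x}} x f(m)$, and a general homomorphism is the sum of an even one and an odd one.

\subsection{Lie Superalgebras}
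Let $E^a_{i,j}$ be the $n \times n$ matrix whose only possibly nonzero entry is $a \in A$, in row $i$ and column $j$. It has parity $\parity{a}$. These matrices span the Lie superalgebra $\gl_n(A)$, with bracket
\begin{equation}\label{E:bracket}
[E^a_{i,j}, E^b_{k,l}] = \delta_{j,k} E^{ab}_{i,l} - (-1)^{\parity{a}\cdot\parity{b}} \delta_{l,i} E^{ba}_{k,j}.
\end{equation}
Put $U = U(\gl_n(A))$ and $h_i = E^1_{i,i}$.

\subsection{Representations}
For a $U$-supermodule $M$ and $\lambda \in \kk^n$, let
\[
M_\lambda = \{ m \in M \mid h_i m = \lambda_i m \text{ for all } i \in [1,n] \}.
\]
If $\varepsilon_1,\dotsc,\varepsilon_n$ is the standard basis of $\kk^n$, then $E^a_{i,j} M_\lambda \subseteq M_{\lambda+\varepsilon_i-\varepsilon_j}$ by \eqref{E:bracket}. Let $\Lambda(n,d)$ be the set of $\lambda \in \Z_{\geq 0}^n$ whose entries sum to $d$.

\begin{definition}[{\cite[Definition 2.4.1]{GK}}]\label{D:polynomial}
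A $U$-supermodule $M$ belongs to the full subcategory $\Pol_d = \Pol_d(\gl_n(A))$ if:
\begin{enumerate}
\item as a $\gl_n(\kk)$-module, $M$ is a direct sum of simple modules, each of which is a composition factor of $(\kk^n)^{\otimes d}$;
\item $E^a_{j,j} M_\lambda = 0$ for all $a \in A$ whenever $\lambda_j = 0$.
\end{enumerate}
\end{definition}

This category is closed under subsupermodules and quotients. For $M \in \Pol_d$ we have $M = \bigoplus_{\lambda \in \Lambda(n,d)} M_\lambda$, and
\begin{equation}\label{E:vanishing}
E^a_{i,j} M_\lambda = 0 \quad \text{whenever } \lambda_j = 0.
\end{equation}
Indeed, for $i=j$ this is condition (2), and for $i \neq j$ the weight $\lambda+\varepsilon_i-\varepsilon_j$ has a negative entry.

Let $v_i^a \in V_n$ be the column vector with $a$ in row $i$ and zeros elsewhere, and put $v_i = v_i^1$. Thus $E^a_{i,j} v_k^b = \delta_{j,k} v_i^{ab}$. The space $T = V_n^{\otimes d}$ is a $U$-supermodule by the signed Leibniz rule. It has a basis consisting of the \emph{basic tensors} $v_{i_1}^{b_1} \otimes \dotsb \otimes v_{i_d}^{b_d}$ with $b_1,\dotsc,b_d \in \BasisB$. Such a tensor has weight $\varepsilon_{i_1}+\dotsb+\varepsilon_{i_d}$.

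\subsection{Wreath Product Superalgebras}
The group $S_d$ acts on the right of $A^{\otimes d}$ and of $T$ by signed place permutations. Write $W = S_d \wr A$ for the superspace $\kk S_d \otimes A^{\otimes d}$ with product
\[
(\sigma \otimes \mathbf{a})(\tau \otimes \mathbf{b}) = \sigma\tau \otimes (\mathbf{a}\tau)\mathbf{b}.
\]
Place permutations, together with right multiplication by $A^{\otimes d}$ according to the rule of signs, make $T$ a right $W$-supermodule. This action commutes with that of $U$, because an element of $\gl_n(A)$ acts by a symmetric sum of left multiplications.

\subsection{The Schur--Weyl Functor}
The functor $F = F^A_{n,d}$ is given by
\[
F(N) = T \otimes_W N, \qquad F(f)(t \otimes y) = (-1)^{\parity{f}\cdot\parity{t}}\, t \otimes f(y).
\]
Weyl's theorem says that finite-dimensional modules for a semisimple Lie algebra in characteristic zero are completely reducible \cite[Chapter I, \S 6.2]{Bourbaki}. Since the identity matrix acts by a scalar, $(\kk^n)^{\otimes d}$ is therefore completely reducible over $\gl_n(\kk)$. As a $\gl_n(\kk)$-module, $T \otimes N$ is a direct sum of copies of $(\kk^n)^{\otimes d}$, and it satisfies condition (2) by inspection of the basic tensors. Hence $T \otimes N$ and its quotient $F(N)$ belong to $\Pol_d$.

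From now on assume $n \geq d$, and set
\[
\omega = \varepsilon_1 + \dotsb + \varepsilon_d, \qquad \bv = v_1 \otimes \dotsb \otimes v_d \in T_\omega.
\]
The map $w \mapsto \bv w$ sends the basis element $\sigma \otimes b_1 \otimes \dotsb \otimes b_d$ of $W$ to $v_{\sigma(1)}^{b_1} \otimes \dotsb \otimes v_{\sigma(d)}^{b_d}$. These are exactly the basic tensors of weight $\omega$, so $T_\omega$ is a free right $W$-supermodule on $\bv$. As $T = \bigoplus_\lambda T_\lambda$ is a decomposition of right $W$-supermodules, we have $F(N)_\omega = T_\omega \otimes_W N$. We obtain an even linear bijection, natural in $N$,
\begin{equation}\label{E:unit}
\eta_N : N \to F(N)_\omega, \qquad y \mapsto \bv \otimes y.
\end{equation}
This observation is standard; compare \cite[Proposition 3.1.1]{GK}.

\section{The Schur--Weyl Equivalence}

We prove three statements about the weight $\omega$ and then deduce the theorem.

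\subsection{Key Vanishing Result}

\begin{lemma}\label{L:detect}
Let $n \geq d$ and $M \in \Pol_d$. If $M_\omega = 0$, then $M=0$.
\end{lemma}

\begin{proof}
We show that $M_\lambda = 0$ for $\lambda \in \Lambda(n,d)$ by induction on the number of zeros among $\lambda_1,\dotsc,\lambda_d$. If there are none, then $\lambda = \omega$. Otherwise choose $j \leq d$ with $\lambda_j = 0$. Since $\lambda$ and $\omega$ have the same sum, there is an $i$ with $\lambda_i > \omega_i$. Then $\lambda+\varepsilon_j-\varepsilon_i$ lies in $\Lambda(n,d)$ and has fewer zeros among its first $d$ entries. For $m \in M_\lambda$ we thus have $E^1_{j,i}m = 0$ by induction, and $E^1_{i,j}m=0$ by \eqref{E:vanishing}. Therefore
\[
0 = [E^1_{i,j},E^1_{j,i}]m = (h_i-h_j)m = \lambda_i m,
\]
and so $m=0$.
\end{proof}

\subsection{Relations in Weight $\omega$}
Let $J$ be the left ideal of $U$ generated by the following elements, for $i,j,k \in [1,n]$ and homogeneous $a,b \in A$:
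\begin{align}
&E^a_{i,j} && (j>d), \label{E:R1}\\
&h_j - 1 && (j \leq d), \label{E:R2}\\
&E^a_{i,j}E^b_{k,j} - \delta_{j,k}E^{ab}_{i,j} && (j \leq d). \label{E:R3}
\end{align}

\begin{lemma}\label{L:relations}
If $n \geq d+1$, then $JM_\omega = 0$ for every $M \in \Pol_d$.
\end{lemma}

\begin{proof}
Let $m \in M_\omega$. The elements \eqref{E:R1} kill $m$ by \eqref{E:vanishing}, and the elements \eqref{E:R2} kill $m$ by the definition of $\omega$. For \eqref{E:R3} there are three cases.

If $k \neq j$, then the weight of $E^b_{k,j}m$ has $j$th entry zero, so $E^a_{i,j}E^b_{k,j}m=0$ by \eqref{E:vanishing}.

If $k=j$ and $i \neq j$, then $E^b_{j,j}E^a_{i,j}m=0$ by the first case. Hence
\[
E^a_{i,j}E^b_{j,j}m = [E^a_{i,j},E^b_{j,j}]m = E^{ab}_{i,j}m.
\]

Finally, suppose $i=j=k$. Because $n>d$, the elements $E^1_{j,n}$ and $E^c_{n,n}$ kill $M_\omega$ for every $c \in A$. So \eqref{E:bracket} shows that $E^c_{j,j}$ and $E^1_{j,n}E^c_{n,j}$ agree on $M_\omega$. Both $m$ and $E^b_{j,j}m$ lie in $M_\omega$, and the second case gives
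\[
E^a_{j,j}E^b_{j,j}m = E^1_{j,n}E^a_{n,j}E^b_{j,j}m = E^1_{j,n}E^{ab}_{n,j}m = E^{ab}_{j,j}m. \qedhere
\]
\end{proof}

\subsection{A Presentation of Tensor Space}

\begin{proposition}\label{P:presentation}
For $n \geq d$, the map $u \mapsto u\bv$ induces an isomorphism $U/J \cong T$.
\end{proposition}

\begin{proof}
The matrix $E^a_{i,j}$ kills $\bv$ if $j>d$, and otherwise replaces its $j$th factor by $v_i^a$. From this and $E^a_{i,j}v_k^b = \delta_{j,k}v_i^{ab}$ we see that $J\bv=0$. It now suffices to find a spanning family of $U/J$ which is carried to a basis of $T$.

Call $E^b_{i,j}$, for $b \in \BasisB$, a \emph{letter in column $j$}. For $j \in [1,d]$, let $X_j$ consist of $1 \in U$ and all the letters in column $j$ except $h_j$. Call a product $x_1 \dotsm x_d$ with $x_j \in X_j$ a \emph{standard word}.

\smallskip
\emph{The standard words span $U/J$.} Products of letters span $U$. Let $u$ be a product of $r$ letters. Modulo shorter products, we may reorder these letters at the cost of a sign. Suppose $u$ contains a letter in a column $j>d$, or a letter $h_j$ with $j \leq d$, or two letters in the same column $j \leq d$. Move the letter or pair to the right end and apply \eqref{E:R1}, \eqref{E:R2}, or \eqref{E:R3}, respectively. This expresses $u$, modulo $J$, as a combination of shorter products. If $u$ contains none of these, then sorting its letters by column gives a standard word. The claim follows by induction on $r$.

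\smallskip
\emph{The vectors $x_1 \dotsm x_d \bv$ form a basis of $T$.} The map $x \mapsto xv_j$ is a bijection from $X_j$ to the basis $\{v_i^b \mid i \in [1,n],\ b \in \BasisB\}$ of $V_n$. Thus each basic tensor is uniquely of the form $x_1v_1 \otimes \dotsb \otimes x_dv_d$ with $x_j \in X_j$. The number $r$ of indices $j$ with $x_j \neq 1$ is the number of positions in which this tensor differs from $\bv$.

Expand $x_1 \dotsm x_d \bv$ by the Leibniz rule, so that in each term each of the $r$ letters acts in one position. If two letters act in the same position, then fewer than $r$ factors of $\bv$ are changed. If the letters act in distinct positions, then the term vanishes unless each letter $x_j$ acts in position $j$, because $x_jv_k=0$ for $k \neq j$. Therefore
\[
x_1 \dotsm x_d \bv = \pm\, x_1v_1 \otimes \dotsb \otimes x_dv_d + t,
\]
where $t$ is a combination of basic tensors which differ from $\bv$ in fewer than $r$ positions. This relation is triangular with respect to $r \in \{0,\dotsc,d\}$, which proves the claim.
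\end{proof}

\subsection{Main Theorem}\label{SS:MainTheorem}

\begin{theorem}\label{T:main}
For $n \geq d+1$, the functor $F^A_{n,d}$ is an equivalence from the category of $S_d \wr A$-supermodules to $\Pol_d(\gl_n(A))$. A quasi-inverse is given by $M \mapsto M_\omega$.
\end{theorem}

\begin{proof}
Let $M \in \Pol_d$. By Lemma~\ref{L:relations} and Proposition~\ref{P:presentation}, the rule
\[
(u\bv) * m = um \qquad (u \in U,\ m \in M_\omega)
\]
defines an even bilinear map $T \times M_\omega \to M$. It satisfies $\bv * m = m$ and $(ut)*m = u(t*m)$. For $w \in W$ put $wm = (\bv w)*m$. This lies in $M_\omega$ because $\bv w$ has weight $\omega$. Writing $t \in T$ as $u\bv$, we find
\begin{equation}\label{E:balanced}
(tw)*m = \bigl(u(\bv w)\bigr)*m = u(wm) = t*(wm).
\end{equation}
For $t = \bv w'$ this reads $(w'w)m = w'(wm)$, so $M_\omega$ is a $W$-supermodule. For general $t$ it says that there is an even homomorphism of $U$-supermodules
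\[
\mu_M : F(M_\omega) \to M, \qquad t \otimes m \mapsto t*m.
\]
Since $\mu_M(\bv \otimes m) = m$, the bijection \eqref{E:unit} shows that $\mu_M$ is bijective on $\omega$-weight spaces. Its kernel and cokernel are thus objects of $\Pol_d$ with zero $\omega$-weight space. By Lemma~\ref{L:detect}, $\mu_M$ is an isomorphism.

A homogeneous morphism $g : M \to M'$ in $\Pol_d$ preserves weights and satisfies
\[
g(t*m) = (-1)^{\parity{g}\cdot\parity{t}}\, t*g(m),
\]
as one sees by writing $t=u\bv$ with $\parity{u}=\parity{t}$. For $t = \bv w$ this says that $g$ restricts to a homomorphism of $W$-supermodules $M_\omega \to M'_\omega$. For general $t$ it says that $\mu$ is natural.

Finally, in $M=F(N)$ we have $t*(\bv \otimes y) = t \otimes y$, again by writing $t = u\bv$. Hence $w\,\eta_N(y) = \bv w \otimes y = \eta_N(wy)$, so the natural bijection $\eta_N$ is an isomorphism of $W$-supermodules. Thus $F$ and $M \mapsto M_\omega$ are quasi-inverse.
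\end{proof}

\subsection{Sharpness of the Bound}
The bound $n \geq d+1$ cannot be lowered in general \cite[Example 3.8.1]{GK}. Our proof shows exactly what is missing when $n=d$.

\begin{corollary}\label{C:boundary}
For $n \geq d$, the functor $F^A_{n,d}$ is an equivalence onto the full subcategory of those $M \in \Pol_d(\gl_n(A))$ which satisfy
\begin{equation}\label{E:extra}
E^a_{j,j}E^b_{j,j}m = E^{ab}_{j,j}m \qquad (j \in [1,d],\ a,b \in A,\ m \in M_\omega).
\end{equation}
\end{corollary}

\begin{proof}
Every $F(N)$ satisfies \eqref{E:extra}, since $F(N)_\omega = \bv \otimes N$ and $J\bv=0$. The inequality $n>d$ was used only in the last case of Lemma~\ref{L:relations}, whose conclusion is \eqref{E:extra}. So $JM_\omega=0$ for every $M$ in the subcategory, and the proof of Theorem~\ref{T:main} applies unchanged.
\end{proof}

For $A=\kk$, condition \eqref{E:extra} always holds, and we recover the classical equivalence for all $n \geq d$. The following variant of the example in \cite{GK} shows that the condition can fail.

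\begin{example}
Let $n=d$ and let $A = \kk[x]/(x^2-1)$ be purely even. For $c \in \kk$, let $\tau_c : A \to \kk$ be the linear map with $\tau_c(1)=1$ and $\tau_c(x)=c$. Since $A$ is commutative, $E^a_{i,j} \mapsto \delta_{i,j}\tau_c(a)$ defines a one-dimensional $\gl_n(A)$-module $L_c$. Its restriction to $\gl_n(\kk)$ is $\bigwedge^n \kk^n$, and its weight has no zero entry, so $L_c \in \Pol_d$. By Corollary~\ref{C:boundary}, $L_c$ is in the essential image of $F^A_{n,d}$ if and only if $c^2=1$.
\end{example}

\end{document}
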